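\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\ext}{ext}
\newcommand{\ha}{\hat\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\bf AdS$_7$/CFT$_6$ at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AdS$_7$ vacua of massive type IIA are known to reproduce the $a$ anomaly of their dual $(1,0)$ quivers at the leading order $N^5$. We show that the agreement is exact, and that it extends to the whole anomaly polynomial. We compute this polynomial by anomaly inflow from the fluxes and sources of the vacuum, allowing for D6-branes, D8-branes, and O6 and O8-planes of either sign. We then prove that it equals the tensor branch result at finite $N$ and finite ranks, flavor anomalies included. The Ramond--Ramond equations reduce to a linear problem on an interval, whose action between consecutive integers is the anomaly of one link of the quiver. As an application we express all corrections to the supergravity value of $a$ through the function that defines the vacuum. They distinguish an O8$^+$ from an O8$^-$ with 32 D8-branes. The match also covers two families of forked quivers.
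\end{abstract}

\tableofcontents

\section{Introduction}

Anomalies are among the few observables of six-dimensional $(1,0)$ superconformal field theories (SCFTs) that can be computed exactly. A large class of these theories lives on intersections of NS5, D6 and D8-branes, with or without orientifolds \cite{HZ}. On the tensor branch they become quiver gauge theories, and the quiver determines the anomaly polynomial $\cI$ \cite{OSTY}; see \cite{MRT,BL} for explicit formulae. Supersymmetry then fixes the conformal anomalies $a$ and $c_{1,2,3}$ \cite{CDI}. The same theories are believed to be dual to the AdS$_7$ vacua of massive type IIA \cite{AFRT,GT}.

The main quantitative test of this duality is the match of $a$. Cremonesi and Tomasiello \cite{CT} carried it out for $\SU$ quivers, Bah, Passias and Tomasiello \cite{BPT} for massive E-strings, and Apruzzi and Fazzi \cite{AF} for general configurations with O6 and O8-planes. All these results hold at order $N^5$, in a continuum limit where a Cartan matrix turns into a second derivative. The subleading terms were posed as an open problem in \cite{AF}. That paper exhibits two theories, built from an O8$^+$ and from an O8$^-$ with 32 D8-branes, which share a supergravity solution but have different $a$.

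Exact gravitational derivations of $\cI$ have so far gone through M-theory. They exist for M5-branes in flat space \cite{HMM}, on the $E_8$ wall \cite{OST}, on an ALE singularity \cite{OSTY}, and at the intersection of the wall with an A-type singularity \cite{MOTZ,Zhang}. A vacuum with Romans mass has no such lift. Equivariant methods for massive IIA have recently been developed and applied at leading order \cite{CLS}. To our knowledge, the subleading anomalies of the massive AdS$_7$ vacua have not been derived from gravity.

Here we derive all of them. The internal space is $S^3/\Gamma$, where $\Gamma\subset\zz_2^2$ is the orientifold group, and $N$ is the flux of $H$ on $S^3$. We find
\begin{equation}\label{eq:main}
\boxed{\ \cI=\frac{1}{|\Gamma|}\big(N X_8+I_{\rm RR}\big)+I_{\rm D6}+I_{\rm D8}+I_\Gamma\ }
\end{equation}
The left-hand side is the exact field theory polynomial. The right-hand side is computed from the vacuum alone. Its first two terms come from the topological couplings of type IIA and of the sources. The terms $I_{\rm D6}$ and $I_{\rm D8}$ come from the fermions on the branes, and $I_\Gamma$ from the bulk fermions and the center of mass. Each is given in closed form. For instance, with D8-branes only,
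\begin{equation}
\cI=(N-1)X_8+\frac12\bigg[\hat A(T)\sum_{i,j}\overline{{\rm ch}\,W_i}\ \frac{\sinh(\min(i,j)x)\,\sinh((N-\max(i,j))x)}{\sinh x\,\sinh Nx}\ {\rm ch}\,W_j\bigg]_8 ,
\end{equation}
where $c_2(R)=-x^2$ and $W_i$ is the Chan--Paton bundle of the D8-branes with $i$ units of D6 charge.

The physical input on the gravity side is the usual inflow prescription. We state it in section \ref{sec:rules}, and it has no adjustable coefficient. From there on \eqref{eq:main} is an identity, which we prove. The idea that curvature couplings on branes and orientifolds supply subleading holographic anomalies is due to \cite{APTY}, in AdS$_5$. Here the backreaction of the sources must also be included exactly.

Section \ref{sec:sol} describes the vacua and their quivers. Sections \ref{sec:ft} and \ref{sec:grav} compute the two sides of \eqref{eq:main}, and section \ref{sec:match} shows that they are equal. Section \ref{sec:ex} gives the exact holographic formula for $a$, derived in appendix \ref{app:a}, and some examples. Section \ref{sec:athm} discusses its monotonicity, and section \ref{sec:conc} concludes.

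\section{Supergravity solutions and their quivers}\label{sec:sol}

\subsection{The covering solution and its quotients}

We work on the cover $S^3$, an $S^2$ fibered over $z\in[0,N]$, and count branes together with their images. A vacuum is specified by a continuous piecewise linear function $\varrho(z)$ \cite{CT,AF}. The function $\alpha=(9\pi)^2\ha$ that enters the metric and dilaton obeys
\begin{equation}\label{eq:alpha}
-\ddot{\ha}=\varrho\ ,\qquad \ha(0)=\ha(N)=0\ .
\end{equation}
Let $\xi$ be the area form of $S^2$ with unit integral. In units where charges are integers, the fluxes are
\begin{equation}\label{eq:fluxes}
H=db\wedge\xi\ ,\quad F_0=\dot\varrho\ ,\quad F_2=\big(\varrho+(b-z)\dot\varrho\big)\xi\ ,\qquad b=z-\frac{\alpha\dot\alpha}{\dot\alpha^2-2\alpha\ddot\alpha}\ .
\end{equation}
Of the function $b$ we will only use $b(0)=0$ and $b(N)=N$.

There are three involutions by which we may divide.
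\begin{itemize}
\item The orientifold $\sigma_6$ acts as the antipodal map of $S^2$ and puts O6-planes at the poles. We set $\epsilon_0=\pm1$ for an O6$^\mp$ at $z=0$, and $\epsilon_i=(-1)^i\epsilon_0$. If $\sigma_6\notin\Gamma$, all $\epsilon_i$ vanish.
\item The orientifold $\sigma_8$ acts as $z\to N-z$ and puts an O8-plane on the equator. We set $\nu=\pm1$ for an O8$^\pm$, and $\nu=0$ if $\sigma_8\notin\Gamma$.
\item The product $\sigma_5=\sigma_6\sigma_8$ is the antipodal map of $S^3$ combined with $(-1)^{F_L}$. In the brane picture it gives an ON-plane \cite{HZ2}. If $\sigma_5\in\Gamma$ we take $N$ even.
\end{itemize}
The last two require $\varrho(N-z)=\varrho(z)$. Throughout, $N\geq2$ and $m=\lfloor N/2\rfloor$. With $f_i$ D8-branes at $z=i$, and $r_0,r_N$ D6-branes at the poles, the Bianchi identities read\footnote{If $\varrho(0)<0$, the metric starts at the first zero of $\varrho$, where $\ddot\alpha=0$ and $\alpha\neq0$. This is the familiar hole around an O6$^-$, and it is the O6 boundary condition of \cite{AF}. Our computation depends only on the charges.}
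\begin{equation}\label{eq:bianchi0}
-\ddot\varrho=\sum_{i=1}^{N-1}f_i\,\delta(z-i)+16\nu\,\delta(z-\tfrac N2)\ ,\qquad \varrho(0)=r_0-4\epsilon_0\ ,\quad\varrho(N)=r_N-4\epsilon_N\ .
\end{equation}
We call the Chan--Paton bundles $W_i$ for the D8-branes and $V_0,V_N$ for the D6-branes. If $\sigma_5\in\Gamma$, the bundle on the equator splits into eigenbundles, $W_m=W_+\oplus W_-$, of ranks $f_\pm$.

\subsection{The dictionary}

The dual quivers are listed in table \ref{tab:quivers}, where $G_+=\SO$ and $G_-=\USp$. Their ranks are
\begin{equation}\label{eq:ranks}
r_i=\varrho(i)+4\epsilon_i\ ,\qquad r_\pm=\tfrac12r_m\pm\tfrac14(f_+-f_-)\ ,
\end{equation}
and we assume the charges are quantized so that the groups exist. Nodes $0$ and $N$ are flavor nodes. Neighboring nodes are joined by a bifundamental, and so are each gauge node and its flavor bundle $W_i$ or $W_\pm$. The flavor group is unitary at an $\SU$ node and of type $G_\mp$ at a $G_\pm$ node. Bifundamentals of $\SO\times\USp$ are half-hypermultiplets. In rows 5 and 7 both final factors are attached to node $m-1$. In row 6 we have $W_-=\bar W_+$, and the last node has $f_+$ flavors.

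\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clllcc}
\toprule
&$\Gamma$&&gauge group&$n_{\rm T}$&$n_{\rm U}$\\
\midrule
1&$1$&&$\prod_{0<i<N}\SU(r_i)$&$N-1$&$N-1$\\
2&$\langle\sigma_6\rangle$&&$\prod_{0<i<N}G_{\epsilon_i}(r_i)$&$N-1$&$0$\\
3&$\langle\sigma_8\rangle$&$N$ even&$\prod_{0<i<m}\SU(r_i)\times G_\nu(r_m)$&$m$&$m-1$\\
4&$\langle\sigma_8\rangle$&$N$ odd&$\prod_{0<i<m}\SU(r_i)\times\SU(r_m)$&$m$&$m$\\
5&$\langle\sigma_5\rangle$&&$\prod_{0<i<m}\SU(r_i)\times\SU(r_+)\times\SU(r_-)$&$m+1$&$m+1$\\
6&$\zz_2^2$&$\nu=-\epsilon_m$&$\prod_{0<i<m}G_{\epsilon_i}(r_i)\times\SU(r_m/2)$&$m$&$1$\\
7&$\zz_2^2$&$\nu=\epsilon_m$&$\prod_{0<i<m}G_{\epsilon_i}(r_i)\times G_\nu(r_+)\times G_\nu(r_-)$&$m+1$&$0$\\
\bottomrule
\end{tabular}
\caption{The quivers, with $n_{\rm T}$ tensor multiplets and $n_{\rm U}$ factors of type $\SU$. In row 4 an NS5-brane is stuck on the O8, and $\SU(r_m)$ has a symmetric ($\nu=1$) or antisymmetric ($\nu=-1$) hypermultiplet.}
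\label{tab:quivers}
\end{table}

Rows 1--4 and 6 are the classes studied in \cite{AF}.\footnote{In \cite{AF} row 6 is attributed to O6 and O8-planes of opposite charges, whereas \eqref{eq:bianchi0} requires equal signs. For example, the slope $24=(16+32)/2$ of the ranks in section 5.3 there is that of an O8$^+$ with 32 D8-branes.} Rows 5 and 7 are forked quivers; see \cite{HZ2,Bhardwaj} for theories of this kind.

\subsection{Characteristic classes}

Let $\pm y_a$ be the Chern roots of the tangent bundle $T$, and $\pm x$ those of the R-symmetry doublet. We use the same letter for a bundle and its Chern character. A bar multiplies forms of degree $2k$ by $(-1)^k$, and the Adams operation $\psi$ multiplies them by $2^k$. Thus $\bar V$ is the dual of $V$, and $\frac12(V^2\pm\psi V)$ are its symmetric and antisymmetric squares. We write $\av Y=[\hat A(T)Y]_8$, so that $\av{\bar Y}=\av Y$, and define
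\begin{equation}\label{eq:defs}
c=\cosh x\ ,\quad\kappa=\frac{x}{\sinh x}\ ,\quad\chi=\prod_a\cosh\frac{y_a}4\ ,\quad
\omega_6=\frac{4\chi}{\cosh\frac x2}\ ,\quad\omega_8=16\chi\cosh\frac x2\ .
\end{equation}
Halving the Chern roots turns $\hat A(T)$ into $\hat A(T)\chi$. Since $\psi$ acts as $16$ on eight-forms, $\av{g(x)\,\psi V}=16\av{\chi\,g(x/2)V}$ for any power series $g$. In particular,
\begin{equation}\label{eq:adams}
\av{c\,\psi V}=\av{\omega_8V}\ ,\qquad\av{\psi V}=16\av{\chi V}\ ,\qquad\av{c^{-1}\psi V}=4\av{\omega_6V}\ .
\end{equation}
We also need the eight-forms
\begin{equation}
h=\av c=\frac{x^4}{24}-\frac{x^2p_1}{48}+\frac{7p_1^2-4p_2}{5760}\ ,\qquad\ell=16\av{\chi^2}=\frac{7p_2-p_1^2}{720}\ .
\end{equation}
In this notation the anomalies of the multiplets \cite{OSTY} are $\av{\mathcal R}$ for a hypermultiplet in the representation $\mathcal R$, $-\av{c\,\mathfrak g}$ for a vector multiplet with adjoint bundle $\mathfrak g$, and $h-2\ell$ for a tensor multiplet.

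\section{Computation of the anomaly in field theory}\label{sec:ft}

\subsection{The one-loop polynomial}

Let $V_i$ be the defining bundle of node $i$. We extend the quiver to $0\le i\le N$ by $V_{N-i}=\bar V_i$ if $\sigma_8\in\Gamma$, and by $V_{N-i}=V_i$ if $\sigma_5\in\Gamma$; the $W_i$ obey the same relations. In rows 5--7 we put $V_m=V_++V_-$, where $V_\pm$ are the bundles of the final factors and $V_-=\bar V_+$ in row 6. In these rows we define
\begin{equation}
D=V_+-V_-\ ,\qquad\Pi=W_+-W_-\ ,
\end{equation}
and in rows 1--4 we set $D=\Pi=0$. The one-loop anomaly of every quiver in table \ref{tab:quivers} is then
\begin{equation}\label{eq:oneloop}
\cP=n_{\rm T}(h-2\ell)+n_{\rm U}h+\frac12\sum_p\av{c\,\mathfrak g_p}+\frac1{|\Gamma|}\av{\cS(V)-cD\bar D+D\bar\Pi}\ .
\end{equation}
Here $p$ runs over the poles that are inequivalent under $\Gamma$. The algebra $\mathfrak g_p$ on the D6-branes is $\mathfrak u(r_p)$, or that of $G_{\epsilon_p}(r_p)$ if $\sigma_6\in\Gamma$. The function $\cS$ is
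\begin{align}
\cS(V)&=\cS_0(V)+\frac{\omega_8}2\sum_{i=0}^{N-1}(\epsilon_iV_i+\epsilon_{i+1}V_{i+1})\ ,\label{eq:S}\\
\cS_0(V)&=\sum_{i=0}^{N-1}\Lambda(V_i,V_{i+1})+\sum_{i=1}^{N-1}\bar W_iV_i+\nu\begin{cases}\omega_8V_m&N\text{ even}\ ,\\8\chi(V_m+V_{m+1})&N\text{ odd}\ ,\end{cases}\label{eq:S0}\\
\Lambda(A,B)&=A\bar B-\frac c2(A\bar A+B\bar B)\ .\label{eq:link}
\end{align}

Let us verify this, dropping the brackets $\av{\ }$. By \eqref{eq:adams}, the vector multiplet of an $\SU$ node contributes $-cV\bar V+c$, and that of a $G_\epsilon$ node contributes $\frac12(-cV^2+\epsilon\,\omega_8V)$. The terms $+c$ add up to $n_{\rm U}h$. Away from the equator, each node and link occurs $|\Gamma|$ times in $\cS$ if $\sigma_6\notin\Gamma$. Otherwise it occurs $|\Gamma|/2$ times, and the remaining factor $\frac12$ is that of the $G_\epsilon$ vectors and of the half-hypermultiplets. The sums also include half a vector multiplet at each flavor node $0,N$, which the third term of \eqref{eq:oneloop} removes.

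It remains to look at the equator. In row 3 the last node and its flavors give $\frac12(-cV_m^2+\nu\omega_8V_m+W_mV_m)$. In row 4 the two-index hypermultiplet gives $\frac12(V_m^2+16\nu\chi V_m)$, with $V_m=\bar V_{m+1}$. In rows 5--7 the final nodes and their flavors give $1/|\Gamma|$ times
\begin{multline}
2\sum_\pm\big(-cV_\pm\bar V_\pm+V_\pm\bar W_\pm\big)+(\epsilon_m+\nu)\omega_8V_m\\
=-cV_m\bar V_m+V_m\bar W_m+(\epsilon_m+\nu)\omega_8V_m-cD\bar D+D\bar\Pi\ .
\end{multline}
In each case these are the remaining terms of \eqref{eq:oneloop}.

The alternating term in \eqref{eq:S} can be shifted away. Put
\begin{equation}\label{eq:U}
V_i=U_i+\epsilon_i\omega_6\ ,\qquad 0\leq i\leq N\ .
\end{equation}
We have $\omega_8=2(1+c)\omega_6$ and $(1+c)\omega_6^2=32\chi^2$. For self-conjugate $A,B$ and $\epsilon=\pm1$ it follows that
\begin{equation}
\Lambda(A+\epsilon\omega_6,B-\epsilon\omega_6)+\frac{\epsilon\,\omega_8}2\big(A-B+2\epsilon\omega_6\big)=\Lambda(A,B)+32\chi^2\ .
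\end{equation}
Summing over links, and using $\omega_6\omega_8=64\chi^2$ in the O8 term, we get
\begin{equation}\label{eq:shift}
\av{\cS(V)}=\av{\cS_0(U)}+\sum_{i=1}^{N-1}\epsilon_i\av{\omega_6W_i}+(2N\epsilon_0^2+4\nu\epsilon_m)\,\ell\ .
\end{equation}

\subsection{The Green--Schwarz term as an extremization}

We recall the rule of \cite{OSTY}. The dependence of $\cP$ on the gauge fields takes the form $-\frac12\eta_{ab}I^aI^b$, where $\eta$ is the Dirac pairing and $I^a$ is $\frac14\Tr F_a^2$ plus background terms. The anomaly of the SCFT is $\cI=\cP+\frac12\eta_{ab}I^aI^b$. For the trivial groups $\SU(1)$ and $\USp(0)$ one uses the general-rank expression for $I^a$ and sets $F_a=0$.

Now treat the gauge bundles as unknown power series in the background curvatures, with $U_0,U_N$ held fixed. The stationarity equations of $\cP$ are
\begin{equation}\label{eq:stat}
2cU_i-U_{i-1}-U_{i+1}=W_i+\nu\begin{cases}\omega_8\,\delta_{i,m}&N\text{ even}\ ,\\8\chi(\delta_{i,m}+\delta_{i,m+1})&N\text{ odd}\ ,\end{cases}\qquad 2cD=\Pi\ .
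\end{equation}
At $x=0$ the matrix on the left is the Cartan matrix of $A_{N-1}$. Hence there is a unique solution, which is therefore $\Gamma$-invariant. Call it $V^*$.

The degree zero part of \eqref{eq:stat} is the cancellation of the $\tr F_a^4$ anomalies, and it holds by \eqref{eq:bianchi0} and \eqref{eq:ranks}. The degree two part is the cancellation of the $\tr F_a^3$ terms. It fixes the abelian backgrounds $c_1(V_a)$ in terms of the flavor ones, and is trivial if those are switched off. So the physical bundles $V_a$ agree with $V_a^*$ in degrees zero and two, and the four-form part of $V_a-V_a^*$ is a multiple of $\frac14\Tr F_a^2$ plus background terms.

Since $\cP$ is quadratic and $V^*$ is stationary, $\cP(V)-\cP(V^*)$ is purely quadratic in $V-V^*$. In degree eight only the four-form parts can contribute. This difference is therefore exactly $-\frac12\eta_{ab}I^aI^b$, and $\cI=\cP(V^*)$. Using \eqref{eq:shift} and $D=\Pi/2c$, we obtain
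\begin{equation}\label{eq:FT}
\boxed{\begin{aligned}
\cI={}&\frac1{|\Gamma|}\ext_U\av{\cS_0(U)}+\frac12\sum_p\av{c\,\mathfrak g_p}+\frac1{|\Gamma|}\bigg\langle\omega_6\sum_{i=1}^{N-1}\epsilon_iW_i+\frac{\Pi\bar\Pi}{4c}\bigg\rangle\\
&+n_{\rm T}(h-2\ell)+n_{\rm U}h+\frac{2N\epsilon_0^2+4\nu\epsilon_m}{|\Gamma|}\,\ell
\end{aligned}}
\end{equation}
where $\ext$ denotes the value at the stationary point.

\section{Computation of the anomaly in gravity}\label{sec:grav}

\subsection{The inflow prescription}\label{sec:rules}

The anomaly of the boundary theory is encoded in the Chern--Simons terms of the reduction to AdS$_7$. Equivalently, it is measured by the inflow through the internal space surrounding the NS5-branes. One fibers that space over an auxiliary eight-manifold using the $\SU(2)_R$ bundle \cite{HMM,BBMN}, and adds three contributions.

\paragraph{(i) Topological couplings.} Let $F=F_0+F_2+\dots+F_{10}$ and $d_H=d-H\wedge$, and let $J$ be the current of the sources. The couplings of type IIA are summarized by the eleven-form \cite{BM,ABGS}
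\begin{equation}\label{eq:I11}
H\wedge X_8+\bar F\wedge J-\tfrac12\bar F\wedge d_HF\ ,
\end{equation}
where $X_8$ is $(p_1^2-4p_2)/192$ of the total tangent bundle. It contains $\frac12HF_4^2+HX_8$, the reduction of the twelve-form $\frac16G^3+GX_8$ whose integral over $S^4$ is the anomaly of M5-branes. This fixes the signs. We evaluate \eqref{eq:I11} on a solution of $d_HF=J$, integrate over $S^3$, and divide by $|\Gamma|$.

A D-brane with tangent and normal bundles $\mathcal T,\mathcal N$ enters $J$ through its Chern character times $\sqrt{\hat A(\mathcal T)/\hat A(\mathcal N)}$ \cite{GHM}. An O$p^\pm$-plane enters through $\pm2^{p-4}\sqrt{L(\mathcal T/4)/L(\mathcal N/4)}$, where $L$ is the Hirzebruch class and the curvatures are divided by four \cite{MSS}.

\paragraph{(ii) Fermions.} A non-chiral field on $\rr^6\times\rr^n/\zz_2$ has an anomaly at the tip of the cone, given by the Lefschetz density
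\begin{equation}\label{eq:tip}
\big[\,I_{\rm even}/\det(1+e^\Phi)\,\big]_8\ .
\end{equation}
Here $I_{\rm even}$ is the index density of the constant modes that survive the projection, and $\Phi$ is the curvature acting on $\rr^n$. For $\Phi=0$ this says that the $2^n$ fixed points of a torus share the zero-mode anomaly equally \cite{HW}. The same field on the base $S^{n-1}/\zz_2$ of the cone contributes minus \eqref{eq:tip}, through its eta invariant. Such terms were used for $n=1$ in \cite{OSTY}, and for four-dimensional cones in \cite{Zhang}.

\paragraph{(iii) Center of mass.} The inflow also counts the free center-of-mass modes of the fivebranes, whose anomaly must be subtracted \cite{HMM,OSTY}.

\subsection{The topological couplings}

The total tangent bundle is stably the sum of $T$ and the $\SU(2)_R$ triplet, with Chern roots $\pm2x,0$. Its $\hat A$ class is therefore $\cA=\hat A(T)\kappa$, and
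\begin{equation}\label{eq:X8}
X_8=\frac{p_1^2-4p_2}{192}-\frac{x^2p_1}{24}+\frac{x^4}{12}=2(h-\ell)\ .
\end{equation}
The integral of \eqref{eq:I11} over $S^3$ is $NX_8+I_{\rm RR}$, with $I_{\rm RR}=\frac12\big[\int_{S^3}\bar F\wedge J\big]_8$.

Each pair of Chern roots $\pm y$ contributes $\cosh(y/4)$ to $\sqrt{L(\cdot/4)/\hat A}$. An O8$^\pm$ thus acts as a D8 stack with character $\pm\omega_8$, and an O6$^\pm$ as a D6 stack with character $\pm\omega_6$. The total charges at the poles are the classes $U_0,U_N$ of \eqref{eq:U}. We label the codimension-one sources by $(z_a,Q_a)$, which is $(i,W_i)$ for a D8 stack and $(N/2,\nu\omega_8)$ for the O8.

We use the Cartan model for the maximal torus of $\SU(2)_R$. From now on $\xi$ is the closed equivariant extension of the area form, equal to $\pm x$ at the two poles of $S^2$. Then $H=db\wedge\xi$ is closed. By adding an exact form to $H$, which is absorbed by a redefinition of $F$ and $J$, we make $b$ constant near $z=0,N$. A D8-brane at $z=i$ carries the gauge-invariant flux $(b-i)\xi$, so
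\begin{equation}\label{eq:J}
J=\sqrt\cA\,\Big[\delta_0\,e^{b\xi}\,\frac{U_0\,\xi}{\kappa}-\delta_N\,e^{(b-N)\xi}\,\frac{U_N\,\xi}\kappa-\sum_a\delta_{z_a}\,e^{(b-z_a)\xi}\,Q_a\Big]\ .
\end{equation}
Here $\delta_s$ is a bump one-form on $(0,N)$ with unit integral, supported near $z=s$. The signs are those for which the lowest components of $d_HF=J$ give \eqref{eq:fluxes} and \eqref{eq:bianchi0}. Both $H$ and $J$ are proportional to $dz$. Hence $dJ=H\wedge J=0$, and $\bar F\wedge J$ is closed.

A solution $F$ exists. The equivariant cohomology of $S^3$ is freely generated by $1$ and $H$ over the characteristic classes, so a closed odd form is exact if its integral vanishes. We solve $dF_{2k}=HF_{2k-2}+J_{2k+1}$ by induction on $k$. The right-hand side is closed. Since $\int H=N\neq0$, we can cancel its integral by adding a characteristic class to $F_{2k-2}$.

The fixed locus of the torus is a circle, made of the two meridians on which $\xi=\pm x$. The localization formula for a closed form $\Psi$ reads
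\begin{equation}\label{eq:loc}
\int_{S^3}\Psi=\frac1{2x}\int_0^N(\Psi_+-\Psi_-)\ ,
\end{equation}
where $\Psi_\pm$ are its restrictions to the meridians. Write $F_\pm=\sqrt\cA\,e^{\pm bx}\phi_\pm$. The Bianchi identity says that $\phi_\pm$ are constant between sources, and jump by
\begin{equation}\label{eq:jumps}
\Delta_a\phi_\pm=-e^{\mp z_ax}Q_a\ ,\qquad\Delta_0\phi_\pm=\pm U_0\sinh x\ ,\qquad\Delta_N\phi_\pm=\mp e^{\mp Nx}U_N\sinh x\ .
\end{equation}
Moreover $F_+=F_-$ at the poles of $S^3$, where the meridians meet. Between the sources define
\begin{equation}
u(z)=\frac{e^{xz}\phi_+-e^{-xz}\phi_-}{2\sinh x}\ ,\qquad\text{so that}\qquad\dot u=\frac\kappa2\big(e^{xz}\phi_++e^{-xz}\phi_-\big)\ .
\end{equation}
By \eqref{eq:jumps}, $u$ is continuous at $z_a$ while $\dot u$ jumps by $-\kappa Q_a$. The conditions at the poles fix the boundary values. Altogether,
\begin{equation}\label{eq:ode}
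\boxed{\ -\ddot u+x^2u=\kappa\sum_aQ_a\,\delta(z-z_a)\ ,\qquad u(0)=U_0\ ,\quad u(N)=U_N\ }
\end{equation}
This has a unique power series solution, whose degree zero part is $\varrho$.

We now apply \eqref{eq:loc} to $\bar F\wedge J$. The function $b$ drops out:
\begin{equation}
\int_{S^3}\bar F\wedge J=\frac{\hat A(T)}{2\sinh x}\int_0^N\big(\overline{\phi_+}\,d\phi_+-\overline{\phi_-}\,d\phi_-\big)\ .
\end{equation}
Each source contributes its jump times the average of $\overline{\phi_\pm}$ on its two sides, whatever the shape of the bump. Recall that the bar reverses the sign of $x$. By \eqref{eq:jumps}, the source at $z_a$ gives $\hat A(T)\,Q_a\bar u(z_a)$. The poles give $\hat A(T)U_0\dot{\bar u}(0)/\kappa$ and $-\hat A(T)U_N\dot{\bar u}(N)/\kappa$. Thus
\begin{equation}
I_{\rm RR}=\frac12\Big\langle\sum_a\bar Q_au(z_a)-\frac1\kappa\big[u\dot{\bar u}\big]_0^N\Big\rangle\ .
\end{equation}
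After an integration by parts, this is the on-shell action for \eqref{eq:ode}:
\begin{equation}\label{eq:action}
\boxed{\ I_{\rm RR}=\ext_u\Big\langle\sum_a\bar Q_au(z_a)-\frac1{2\kappa}\int_0^N\big(\dot u\dot{\bar u}+x^2u\bar u\big)dz\Big\rangle\ }
\end{equation}
Inserting the Green's function of \eqref{eq:ode} gives the closed form
\begin{align}\label{eq:closed}
I_{\rm RR}=\bigg\langle&\frac12\sum_{a,a'}\bar Q_aQ_{a'}\frac{\sinh(z_<x)\sinh((N-z_>)x)}{\sinh x\,\sinh Nx}+\sum_a\bar Q_a\frac{U_0\sinh((N-z_a)x)+U_N\sinh(z_ax)}{\sinh Nx}\nonumber\\
&+\frac{\sinh x}{\sinh Nx}\Big(U_0\bar U_N-\frac{\cosh Nx}2\,(U_0\bar U_0+U_N\bar U_N)\Big)\bigg\rangle\ ,
\end{align}
where $z_<$ and $z_>$ are the smaller and the larger of $z_a,z_{a'}$.

\subsection{Fermions and the center of mass}

\paragraph{D6-branes.} The cone over a pole is a half-line, and the surviving mode is the flavor vector multiplet. Thus $I_{\rm even}=-\hat A(T)\,c\,\mathfrak g_p$ and the determinant in \eqref{eq:tip} is $2$. As in \cite{OSTY},
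\begin{equation}\label{eq:ID6}
I_{\rm D6}=\frac12\sum_p\av{c\,\mathfrak g_p}\ .
\end{equation}

\paragraph{D8-branes.} A stack on $S^2$ contributes nothing, because its cone is smooth. A stack on $\rr\mathbb P^2$ has the cone $\rr^3/\zz_2$, with determinant $2(1+e^{2x})(1+e^{-2x})=8c^2$. Its gauge algebra splits into even and odd parts $\mathcal R_\pm$. The constant modes are a vector multiplet in $\mathcal R_+$ and a hypermultiplet in $\mathcal R_-$. The fermions of both are spinors of $\rr^3$, hence doublets of $\SU(2)_R$. So $I_{\rm even}=-\hat A(T)\,c\,(\mathcal R_+-\mathcal R_-)$, and the stack contributes
\begin{equation}\label{eq:stack}
\av{\frac{\mathcal R_+-\mathcal R_-}{8c}}\ .
\end{equation}
There are four cases.
\begin{itemize}
\item If $\sigma_6\in\Gamma$ and the stack is not on an O8, then $\mathcal R_\pm=\frac12(W_i^2\pm\epsilon_i\psi W_i)$. By \eqref{eq:adams} it contributes $\frac12\epsilon_i\av{\omega_6W_i}$.
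\item On the equator in row 5, $\mathcal R_+=W_+\bar W_++W_-\bar W_-$ and $\mathcal R_-=W_+\bar W_-+W_-\bar W_+$.
\item On the equator in row 6, $\mathcal R_+=W_+W_-$ and $\mathcal R_-=\frac12(W_+^2+W_-^2+\nu\psi W_m)$.
\item On the equator in row 7, these last two expressions are exchanged.
\end{itemize}
We have $\bar\Pi=-\Pi$ and $\nu=-\epsilon_m$ in row 6, and $\bar\Pi=\Pi$ and $\nu=\epsilon_m$ in row 7. So all three equatorial cases give $\mathcal R_+-\mathcal R_-=\frac2{|\Gamma|}(\Pi\bar\Pi+\epsilon_m\psi W_m)$. Summing \eqref{eq:stack} over inequivalent stacks,
\begin{equation}\label{eq:ID8}
I_{\rm D8}=\frac1{|\Gamma|}\bigg\langle\omega_6\sum_{i=1}^{N-1}\epsilon_iW_i+\frac{\Pi\bar\Pi}{4c}\bigg\rangle\ .
\end{equation}

\paragraph{Bulk fields.} The fixed loci of $\sigma_6$ and $\sigma_8$ in the cone are odd-dimensional and carry no anomaly. The element $\sigma_5$ acts as $-1$ on $\rr^4$, with determinant $16c^2$. The surviving fermions are two doublets of gravitini, together with two doublets of dilatini and the internal components of the gravitini, both of the opposite chirality. The two-forms are non-chiral. Hence
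\begin{equation}
I_{\rm even}=-2\hat A(T)\,c\,\big[(T_{\mathbb C}-1)-1-(2+2\cosh2x)\big]\ ,\qquad T_{\mathbb C}=6+p_1+\frac{p_1^2-2p_2}{12}+\dots\ ,
\end{equation}
and minus \eqref{eq:tip} equals
\begin{equation}
\frac18\Big[\frac{p_1^2-2p_2}{12}-\frac43x^4-(p_1-4x^2)\Big(\frac{p_1}{24}+\frac{x^2}2\Big)\Big]=X_8\ .
\end{equation}
For $\Gamma=\zz_2^2$ the weight of $\sigma_5$ in the projector is halved, and so is this term.

\paragraph{Center of mass.} On the cover this consists of a tensor multiplet, for the motion along the D6-branes, and a hypermultiplet, for the motion transverse to them. The hyperini are doublets of the geometric $\SU(2)_R$, so the two anomalies are $h-2\ell$ and $h$. The hypermultiplet is projected out by $\sigma_6$, the tensor by $\sigma_8$, and both by $\sigma_5$. Subtracting the survivors from the bulk term gives
\begin{equation}\label{eq:IGamma}
\renewcommand{\arraystretch}{1.3}
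\begin{array}{c|ccccc}
\Gamma&1&\langle\sigma_6\rangle&\langle\sigma_8\rangle&\langle\sigma_5\rangle&\zz_2^2\\\hline
I_\Gamma&-X_8&-(h-2\ell)&-h&X_8&\frac12X_8
\end{array}
\end{equation}
This completes the right-hand side of \eqref{eq:main}.

\section{Holographic match}\label{sec:match}

We extremize \eqref{eq:action} in two steps. First we fix the values $U_i=u(i)$ at the integers and solve in between. On a unit interval without sources,
\begin{equation}\label{eq:interp}
u(z)=\frac{U_i\sinh((i+1-z)x)+U_{i+1}\sinh((z-i)x)}{\sinh x}\ .
\end{equation}
Then $\dot u(i)=\kappa(U_{i+1}-cU_i)$ and $\dot u(i+1)=\kappa(cU_{i+1}-U_i)$, so the action of the interval is
\begin{equation}\label{eq:key}
-\Big\langle\frac1{2\kappa}\big[u\dot{\bar u}\big]_i^{i+1}\Big\rangle=\av{\Lambda(U_i,U_{i+1})}\ .
\end{equation}
This is the anomaly of a bifundamental and of half of each adjacent vector multiplet. It is the reason why no continuum limit is needed.

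Except in row 4, all sources sit at integers, and \eqref{eq:action} reduces to $\av{\cS_0(U)}$. In row 4 the O8 is at the midpoint of $[m,m+1]$. There \eqref{eq:interp} takes the value $(U_m+U_{m+1})/(2\cosh\frac x2)$, and the Dirichlet Green's function of $-\partial_z^2+x^2$ on the unit interval is $\tanh(x/2)/2x$. The O8 therefore adds
\begin{equation}
\av{\nu\omega_8\frac{U_m+U_{m+1}}{2\cosh\frac x2}+\frac{\kappa\,\omega_8^2}2\,\frac{\tanh\frac x2}{2x}}=\av{8\nu\chi(U_m+U_{m+1})}+2\ell\ .
\end{equation}
The first term is the one in \eqref{eq:S0}. Now we extremize over the $U_i$. With $\theta=1$ in row 4 and $\theta=0$ otherwise,
\begin{equation}\label{eq:RRdiscrete}
I_{\rm RR}=\ext_U\av{\cS_0(U)}+2\theta\ell\ .
\end{equation}

We can now compare with the field theory result \eqref{eq:FT}. Its first term is given by \eqref{eq:RRdiscrete}. Its second and third terms are \eqref{eq:ID6} and \eqref{eq:ID8}. So \eqref{eq:main} is equivalent to
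\begin{equation}\label{eq:last}
n_{\rm T}(h-2\ell)+n_{\rm U}h+\lambda\ell=\frac{2N}{|\Gamma|}(h-\ell)+I_\Gamma\ ,\qquad\lambda=\frac{2N\epsilon_0^2+4\nu\epsilon_m-2\theta}{|\Gamma|}\ .
\end{equation}
We evaluate the left-hand side from table \ref{tab:quivers} and the right-hand side from \eqref{eq:IGamma}. They agree in every row:
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{row}&\lambda&\text{both sides of \eqref{eq:last}}\\\hline
1&0&2(N-1)(h-\ell)\\
2&N&(N-1)h-(N-2)\ell\\
3&0&(2m-1)h-2m\ell\\
4&-1&2mh-(2m+1)\ell\\
5&0&2(m+1)(h-\ell)\\
6&m-1&(m+1)(h-\ell)\\
7&m+1&(m+1)(h-\ell)
\end{array}
\end{equation}
This proves \eqref{eq:main} for all the quivers of table \ref{tab:quivers}, with arbitrary gravitational, R-symmetry and Chan--Paton backgrounds.

The algebra never used the positivity of the ranks. It therefore applies also to the formal quivers of \cite{MRT}, in which some ranks are negative. Whenever such a quiver reproduces the anomalies of an F-theory configuration, so does the gravity formula.

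\section{The exact $a$ anomaly and examples}\label{sec:ex}

Switch off the flavor backgrounds and take $r_0=r_N=0$. For $N\geq3$ this is no restriction: replacing the D6-branes at a pole by D8-branes at the nearest integer leaves the quiver unchanged. Appendix \ref{app:a} expands \eqref{eq:main} and obtains
\begin{equation}\label{eq:a}
\boxed{\begin{aligned}
|\Gamma|\,(a-a_\Gamma)={}&\int_0^N\Big(\frac{192}7\varrho\ha+\frac{40}7\varrho^2+\frac34\dot\varrho^2+\frac{15}7\Big)dz\\
&-\nu\Big(\frac{960}7\ha+\frac{45}2\varrho\Big)\Big|_{z=N/2}+\frac{300}7\nu^2N-40\,\nu\epsilon_0\\
&-16\big[\epsilon\dot{\ha}\big]_0^N-\frac{7(\epsilon_0-\epsilon_N)^2}{3N}+\frac{2651}{840}\Big(\big[\epsilon\dot\varrho\big]_0^N+\sum_{i=1}^{N-1}\epsilon_if_i+(f_+-f_-)^2\Big)
\end{aligned}}
\end{equation}
Here $[\epsilon g]_0^N=\epsilon_Ng(N)-\epsilon_0g(0)$, and the $f_\pm$ term occurs only if $\sigma_5\in\Gamma$. In the order of \eqref{eq:IGamma}, $a_\Gamma=-\frac{15}7,\,-\frac{199}{210},\,-\frac{251}{210},\,\frac{15}7,\,\frac{15}{14}$.

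The first term of the integral is the supergravity result of \cite{CT,AF}. In their limit $\varrho\sim N$ and $\ha\sim N^3$, so it is of order $N^5$. There is no correction of order $N^4$ once $N$ and $\varrho$ are identified with the exact charges. The first corrections, of order $N^3$, are $\int\varrho^2$ and the value of $\ha$ on the O8. The O6-planes enter explicitly at order $N^2$.

\subsection{O8$^+$ versus O8$^-$ with 32 D8-branes}

The two theories of \cite[Sec.~3.3.1]{AF} belong to row 3. Their gauge groups are
\begin{equation}
G_\nu(2k)\times\prod_{j=1}^{m-1}\SU(2k-8j)\ ,
\end{equation}
with $f_m=0$ for $\nu=1$ and $f_m=32$ for $\nu=-1$; we take $m\geq2$. Both have $\varrho=2k-8(m-z)$ on $[1,m]$, joined linearly to $\varrho(0)=0$. Hence
\begin{equation}
\ha(m)=\int_0^mz\varrho\,dz=km^2-\frac43(m^3-m)-\frac k3\ .
\end{equation}
Only the term of \eqref{eq:a} that is linear in $\nu$ differs between them, and
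\begin{equation}\label{eq:diff}
\boxed{\ a_{{\rm O8}^+}-a_{{\rm O8}^-}=-\frac{960}7\ha(m)-45k=\frac57\Big(256(m^3-m)-192\,km^2+k\Big)\ }
\end{equation}
The two sources carry the classes $\omega_8$ and $32-\omega_8$. These have the same degree zero part, which is all that supergravity sees, but opposite curvature couplings. This answers the question raised in \cite{AF}.\footnote{With $m=N_{\rm there}-1$, the size of the Dirac pairing used there, \eqref{eq:diff} agrees with the difference of the field theory expressions in \cite{AF} except in the $N$-independent term linear in $k$. The term $5k/7$ is easily confirmed. The numbers of vectors and of hypermultiplets differ by $-2k$ and $-32k$, and $(251\cdot2k-11\cdot32k)/210=5k/7$.}

\subsection{Comparison with M-theory}

Some special cases also have an M-theory description, which gives independent checks. Without D8-branes and flavor backgrounds, and with $U_0=U_N=U$, equation \eqref{eq:closed} becomes $I_{\rm RR}=-\av{U^2\sinh x\tanh(Nx/2)}$. Write $c_2=c_2(R)$. For $U=k$, and for $U=2k-\omega_6$ with $N=2M$, we find respectively
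\begin{align}
I_{\rm RR}&=\frac{k^2N^3}{24}c_2^2-\frac{k^2N}{48}c_2(4c_2+p_1)\ ,\\
\tfrac12I_{\rm RR}&=\frac{(4k-8)^2M^3}{24}c_2^2-\frac{(4k-8)(k+1)M}{48}c_2(4c_2+p_1)\ .
\end{align}
Together with the other terms of \eqref{eq:main}, these give the anomalies of M5-branes on $A_{k-1}$ and $D_k$ singularities found in \cite{OSTY}.

For a check with Romans mass, take row 3 with $\nu=-1$, $m\geq2$, $r_i=1$ for $0<i<m$, and $r_m=0$. This is the rank-$m$ E-string theory with its free hypermultiplet. We have $\varrho(m)=0$ and $\ha(m)=m(m-1)/2$. On half of the interval,
\begin{equation}
\int_0^m\varrho\ha=\frac{m^3}3-\frac{m^2}2-\frac m{12}+\frac4{15}\ ,\qquad\int_0^m\varrho^2=m-\frac43\ ,\qquad\int_0^m\dot\varrho^2=2\ .
\end{equation}
Then \eqref{eq:a} gives $a=\frac17(64m^3+144m^2+99m)$. This is the value that follows from inflow on the $E_8$ wall \cite{OST,CDI}.

\section{On the holographic $a$-theorem}\label{sec:athm}

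Evidence for a holographic $a$-theorem at leading order was given in \cite{AF}. Exact inequalities are known in field theory, for instance for nilpotent Higgsings \cite{MRT}. Formula \eqref{eq:a} gives a short gravitational proof at finite $N$ for rows 1, 3 and 4.

Consider two vacua in the same row, with the same $N$ and $\nu$ and with regular poles. Suppose $\varrho\geq\varrho'\geq0$ and $\varrho\neq\varrho'$, as for a Higgsing that lowers ranks and keeps the tensors. Let $\Delta$ denote the unprimed minus the primed quantity. By \eqref{eq:alpha}, $\Delta\ha$ is concave and positive on $(0,N)$. Integrating the $\dot\varrho^2$ term by parts with \eqref{eq:bianchi0}, we find
\begin{align}
|\Gamma|\,\Delta a={}&\int_0^N(\varrho+\varrho')\Big(\frac{192}7\Delta\ha+\frac{40}7\Delta\varrho\Big)dz+\frac34\sum_i(f_i+f_i')\,\Delta\varrho(i)\nonumber\\
&+\nu\Big(\frac32\Delta\varrho-\frac{960}7\Delta\ha\Big)\Big|_{z=N/2}\ .
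\end{align}
The first line is positive, which settles $\nu=0$.

For $\nu=-1$, keep only the last linear segment in $\Delta\ha(N/2)=\int_0^{N/2}z\,\Delta\varrho\,dz$. This gives $\Delta\ha(N/2)\geq\frac13\Delta\varrho(N/2)$, so the second line is nonnegative.

For $\nu=1$, on $[0,N/2]$ we have $\varrho,\varrho'\geq8z$ by \eqref{eq:bianchi0}, and $\Delta\ha(z)\geq\frac{2z}N\Delta\ha(N/2)$ by concavity. Hence $\int_0^N(\varrho+\varrho')\Delta\ha\geq\frac83N^2\Delta\ha(N/2)>5\,\Delta\ha(N/2)$, which dominates the only negative term. Thus $\Delta a>0$ in all three cases.

\section{Conclusions}\label{sec:conc}

Anomaly inflow on the AdS$_7$ vacua of massive IIA reproduces the full anomaly polynomial of the dual quivers, for each orientifold group in table \ref{tab:quivers} and at finite $N$. The gauge nodes have a direct counterpart in the bulk. The value at $z=i$ of the flux combination $u$ is, up to the O6 shift, the Chern character of the $i$-th gauge bundle after the Green--Schwarz constraint has been solved.

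The result has two limits. We obtain $a$ from 't Hooft anomalies by supersymmetry, so \eqref{eq:a} is a prediction for the corrected on-shell action rather than an evaluation of it. Also, as in M-theory, the center of mass is subtracted by prescription; a derivation from the closed string Kaluza--Klein spectrum remains to be given. It would also be interesting to apply the reduction \eqref{eq:ode} to the AdS$_5$ compactifications of these vacua \cite{BPT}, whose dual field theories are much less understood.

\appendix
\section{Gravity side: expansion of $a$}\label{app:a}

If $\cI=k_1c_2^2+k_2c_2p_1+k_3p_1^2+k_4p_2$, then $a=\frac{384}7(k_1-k_2+k_3)+\frac{144}7k_4$ \cite{CDI}. So $a$ is $\frac{384}7$ times the coefficient of $t^2$ after the substitution $x^2=p_1=t$, $p_2=\frac38t^2$. Define $\tau_8=\omega_8-16$ and $\tau_6=\omega_6/\kappa-4$. Up to order $t^2$,
\begin{equation}\label{eq:series}
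\begin{aligned}
\cA&=1-\frac5{24}t+\frac7{256}t^2\ ,&\qquad\hat A(T)\,\omega_6&=4-\frac{13}{24}t+\frac{2651}{46080}t^2\ ,\\
\cA\tau_8&=\frac52t-\frac{105}{256}t^2\ ,&\cA\tau_6&=\hat A(T)\,\omega_6-4\cA=\frac7{24}t+\Big(\frac{2651}{46080}-\frac7{64}\Big)t^2\ .
\end{aligned}
\end{equation}

Put $u=\kappa v$ in \eqref{eq:action}. Without flavor backgrounds, $I_{\rm RR}=[\cA\,E]_8$ with
\begin{equation}
E=\ext_v\Big[\sum_aQ_av(z_a)-\frac12\int_0^N(\dot v^2+tv^2)\,dz\Big]\ .
\end{equation}
The O8 charge is $\nu(16+\tau_8)$, and the boundary values are $-\epsilon_{0,N}(4+\tau_6)$.

First set $\tau_6=\tau_8=0$. The solution is $v_0=\varrho-t\ha+O(t^2)$, and $\partial_tE=-\frac12\int v_0^2$. The value at $t=0$ follows from \eqref{eq:bianchi0}. This gives the first line of
\begin{align}
E={}&\frac12\int_0^N\big(\dot\varrho^2-t\varrho^2+t^2\varrho\ha\big)dz+4\big[\epsilon\dot\varrho\big]_0^N\nonumber\\
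&+\nu\tau_8\,v_0(N/2)+\tau_6\big[\epsilon\dot v_0\big]_0^N\nonumber\\
&+\frac N8\nu^2\tau_8^2-\nu\epsilon_0\tau_6\tau_8-\frac{(\epsilon_0-\epsilon_N)^2}{2N}\tau_6^2+O(t^3)\ .
\end{align}
The second line is the first variation with respect to the source and the boundary values. The third is the part quadratic in $\tau_6,\tau_8$. Since both are $O(t)$, it can be computed with piecewise linear $v$; in the mixed term we used that $\epsilon_0=\epsilon_N$ when $\nu\epsilon_0\neq0$.

Multiplying by $\cA$ and using \eqref{eq:series}, the contribution of $I_{\rm RR}$ to $|\Gamma|a$ is the right-hand side of \eqref{eq:a} without the terms $\frac{15}7N$, $\sum\epsilon_if_i$ and $(f_+-f_-)^2$. The first of these comes from $NX_8$. The other two come from \eqref{eq:ID8}, because $\av{1/4c}=\av{\omega_6}$ by \eqref{eq:adams} and $\frac{384}7\cdot\frac{2651}{46080}=\frac{2651}{840}$. Finally $X_8$, $h-2\ell$ and $h$ contribute $\frac{15}7$, $\frac{199}{210}$ and $\frac{251}{210}$ to $a$, which turns \eqref{eq:IGamma} into $a_\Gamma$.

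\end{document}
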